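\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\DF}[1]{{\bf #1}}
\newcommand{\set}[2]{\{#1 \;|\; #2\}}
\newcommand{\ems}{\varnothing}
\newcommand{\sm}{\setminus}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\dic}{\vec{\chi}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newenvironment{cproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\begin{document}

\title{\bf The Minimum Number of Arcs\\ in Critical Oriented Graphs}
\author{Claude}
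\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dichromatic number of a digraph is the least number of colors needed to color its vertices so that no directed cycle is monochromatic. A digraph is $k$-critical if its dichromatic number is $k$ and that of every proper subdigraph is smaller. Let $d_k(n)$ be the minimum number of arcs in a $k$-critical digraph of order $n$, and let $o_k(n)$ be the same minimum for oriented graphs. In 2020 Kostochka and Stiebitz conjectured that there is a constant $c>1$ such that $o_k(n)>c\,d_k(n)$ for all $k\geq 3$ and all sufficiently large $n$. This was known for $k=3$ and $k=4$. We settle all remaining cases by proving that $o_k(n)\geq (k-1+\frac13\lfloor\frac{k-1}{2}\rfloor)n$. The proof rests on a theorem about DP-colorings with variable sparsity. We also show that $o_k(n)\geq (2-o(1))kn$ as $k\to\infty$. This matches a construction of Aboulker, Bellitto, Havet, and Rambaud, and shows that the best constant in the conjecture tends to $2$ as $k$ grows.
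\end{abstract}

\section{Introduction and main results}

We write $\nat$ for the set of positive integers and $[k,\ell]$ for the set of integers from $k$ to $\ell$. A \DF{digraph} $D$ has a finite vertex set $V(D)$ and an arc set $A(D)$ without loops or parallel arcs; its \DF{order} is $|D|=|V(D)|$. A \DF{digon} is a directed cycle of length two, and an \DF{oriented graph} is a digraph without digons. For $U\subseteq V(D)$, let $D[U]$ be the subdigraph induced by $U$, and let $a(U)$ be the number of its arcs. If $S\subseteq V(D)$ is disjoint from $U$, then $a(U,S)$ is the number of arcs between $U$ and $S$, both directions being counted; we abbreviate $a(\{v\},S)$ to $a(v,S)$. In an oriented graph $D$, the \DF{neighborhood} $N(v)$, the \DF{degree} $|N(v)|$, the \DF{maximum degree} $\De(D)$, and \DF{distances} all refer to the underlying undirected graph.

A vertex set $U$ is \DF{acyclic} if $D[U]$ has no directed cycle. An \DF{acyclic coloring} of $D$ with color set $C$ is a map $\f:V(D)\to C$ all of whose color classes are acyclic. The \DF{dichromatic number} $\dic(D)$, introduced by Neumann-Lara \cite{NL82}, is the least number of colors in such a coloring. We call $D$ \DF{$k$-critical} if $\dic(D')<\dic(D)=k$ for every proper subdigraph $D'$ of $D$. Every digraph with $\dic\geq k$ contains a $k$-critical subdigraph. Let $d_k(n)$ and $o_k(n)$ denote the minimum number of arcs in a $k$-critical digraph, respectively in a $k$-critical oriented graph, of order $n$, where $\min\ems=\infty$.

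It is well known that for every $k\geq 3$ there is a constant $b_k$ such that
\begin{align}\label{eq:dk}
(k-1)n\leq d_k(n)\leq \Big(k-\frac{2}{k-1}\Big)n+b_k \quad\mbox{ for all } n\geq k+2.
\end{align}
The first inequality holds because all out-degrees in a $k$-critical digraph are at least $k-1$. For the second, replace each edge of a $k$-critical graph by a digon. If $k\geq 4$, such graphs exist for all orders $n\geq k+2$, and a Haj\'os join with $K_k$ adds $k-1$ vertices and $\binom k2-1$ edges (see \cite{KY14}). If $k=3$, odd cycles deal with odd $n$. For even $n$, join a new vertex to the three vertices of a directed triangle by three internally disjoint paths, each consisting of an odd number of digons. This gives a $3$-critical digraph with $2n+1$ arcs.

These examples consist almost entirely of digons. In 2020, Kostochka and Stiebitz \cite{KS20} conjectured that forbidding digons costs a constant factor.

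\begin{conjecture}\label{conj:KS}
There is a constant $c>1$ such that $o_k(n)>c\,d_k(n)$ for every $k\geq 3$ and all sufficiently large $n$.
\end{conjecture}

The case $k=3$ was proved by Aboulker, Bellitto, Havet, and Rambaud \cite{ABHR24}, and the case $k=4$ by Havet, Picasarri-Arrieta, and Rambaud \cite{HPR24}. The next theorem collects what we need from these papers; (a) and (b) are from \cite{ABHR24}, and (c) is from \cite{HPR24}. Here $\pi(D)$ is the maximum number of pairwise vertex-disjoint digons in $D$.

\begin{theorem}\label{thm:known}
The following statements hold:
\begin{itemize}
\item[{\rm (a)}] Every $3$-critical digraph $D$ satisfies $7|D|-3|A(D)|-2\pi(D)\leq 1$. If $D$ is an oriented graph, then $3|A(D)|\geq 7|D|+2$.
\item[{\rm (b)}] For every $k\geq 3$ and all sufficiently large $n$, we have $o_k(n)<(2k-3)n$.
\item[{\rm (c)}] For all $n$, we have $o_4(n)\geq (\frac{10}{3}+\frac1{51})n-1$.
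\end{itemize}
\end{theorem}

For general $k$, a lower bound of roughly $(k-\frac34)n$ for $o_k(n)$ was given in \cite{ABHR24}. Aboulker and Vermande \cite{AV24} obtained roughly $(k-\frac12)n$, even for $d_k(n)$. Neither bound separates $o_k(n)$ from $d_k(n)$, and to the best of our knowledge Conjecture~\ref{conj:KS} was open for every $k\geq 5$. Our first main result covers all these values. It is proved at the end of Section~\ref{sec:sparsity}.

\begin{theorem}\label{thm:A}
Every $k$-critical oriented graph $D$ with $k\geq 2$ satisfies
$$|A(D)|\geq \Big(k-1+\frac13\Big\lfloor\frac{k-1}{2}\Big\rfloor\Big)|D|.$$
\end{theorem}

Our second main result shows that Theorem~\ref{thm:known}(b) is asymptotically best possible. It is proved at the end of Section~\ref{sec:many}.

\begin{theorem}\label{thm:B}
For every $\ep>0$ there is a $k_0$ such that every $k$-critical oriented graph $D$ with $k\geq k_0$ satisfies $|A(D)|\geq (2-\ep)k|D|$.
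\end{theorem}

\begin{corollary}\label{cor:KS}
Conjecture~\ref{conj:KS} is true. More precisely, the following statements hold:
\begin{itemize}
\item[{\rm (a)}] If $k\geq 3$, then $o_k(n)>1.005\,d_k(n)$ for all sufficiently large $n$.
\item[{\rm (b)}] For every $\ep>0$ there is a $k_0$ such that, if $k\geq k_0$, then for all sufficiently large $n$ we have $(2-\ep)d_k(n)\leq o_k(n)<2d_k(n)$.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), use the lower bound of Theorem~\ref{thm:known}(c) if $k=4$, and that of Theorem~\ref{thm:A} otherwise. Divide its coefficient of $n$ by $k-\frac{2}{k-1}$. For $k=3,4,\ldots,8$ the quotients are
$$\frac76,\quad \frac{171}{170},\quad \frac{28}{27},\quad \frac{85}{84},\quad \frac{21}{20},\quad \frac{28}{27},$$
and for $k\geq 9$ the quotient is at least $\frac{7k-8}{6k}\geq\frac{55}{54}$. All these numbers exceed $1.005$, so (a) follows from \eqref{eq:dk}. For large $n$, \eqref{eq:dk} also gives $(k-1)n\leq d_k(n)\leq kn$. Hence (b) follows from Theorems~\ref{thm:B} and~\ref{thm:known}(b).
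\end{proof}

The plan for Theorem~\ref{thm:A} comes from the work of Kostochka, Schweser, and Stiebitz \cite{KSS} on generalized DP-colorings, which builds on the variable degeneracy of Borodin, Kostochka, and Toft \cite{BKT00}. To study a critical graph, they color it outside a block of low vertices. Each color at an uncolored vertex receives a budget, which is lowered by the number of its conflicts with the colored part. A theorem about covers, whose hypothesis involves only the total budget of each vertex, is then applied to the block. We follow this plan with two changes. Budgets are real numbers that bound the density of a color class instead of its degeneracy, and a vertex of the cover stands for a pair of colors. In this way the gain that oriented graphs offer for two colors is collected $\lfloor\frac{k-1}{2}\rfloor$ times.

\section{DP-coloring and variable sparsity}\label{sec:sparsity}

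Graphs in this section are undirected and may have multiple edges, but no loops. For a graph $G$, let $\mu_G(u,v)$ be the number of edges joining $u$ and $v$, and let $e_G(U)$ be the number of edges with both ends in $U$. For a real function $f$ and a finite subset $W$ of its domain, put $f(W)=\sum_{x\in W}f(x)$.

A \DF{cover} $(X,H)$ of $G$ (see \cite{DP18,KSS}) consists of a graph $H$ and a partition of $V(H)$ into independent sets $X_v$, $v\in V(G)$, such that the edges between $X_u$ and $X_v$ form a union of $\mu_G(u,v)$ matchings whenever $u\neq v$. In particular,
\begin{align}\label{eq:cover}
\sum_{x\in X_v}\mu_H(x,y)\leq \mu_G(u,v)\quad\mbox{ for all } y\in X_u.
\end{align}
A \DF{transversal} is a set $T\subseteq V(H)$ that meets each $X_v$ exactly once. As in \cite{KSS}, a \DF{configuration} is a tuple $(G,X,H,f)$, where $(X,H)$ is a cover of $G$ and $f$ is a function on $V(H)$. Here, however, $f$ may take arbitrary real values. We call the configuration \DF{density-feasible} if
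$$e_G(U)<\sum_{v\in U}f(X_v)\quad\mbox{ for every non-empty } U\subseteq V(G),$$
and we call $T\subseteq V(H)$ \DF{strictly $f$-sparse} if $e_H(W)<f(W)$ for every non-empty $W\subseteq T$.

\begin{theorem}\label{thm:sparse}
Every density-feasible configuration $(G,X,H,f)$ has a strictly $f$-sparse transversal.
\end{theorem}

If $H$ consists of disjoint copies of $G$ and $f$ is a positive constant on each copy, this is the partition theorem for the maximum average degree recently proved by Grzesik, Kopfov\'a, Kucheriya, Li, and Prorok \cite{GKKLP}. For our purpose it is essential that $f$ varies from vertex to vertex. The proof below is a weighted form of an exchange argument of Lov\'asz \cite{Lo66}. The weights, supplied by the next proposition, are of the kind that Zermelo \cite{Ze29} introduced for ranking players.

\begin{proposition}\label{prop:weights}
Let $G$ be a graph, and let $g:V(G)\to\real$ satisfy $e_G(U)<g(U)$ for every non-empty $U\subseteq V(G)$. Then there are positive numbers $w_v$, $v\in V(G)$, such that
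$$\sum_{u\neq v}\mu_G(u,v)\frac{w_u}{w_u+w_v}<g(v)\quad\mbox{ for all } v\in V(G).$$
\end{proposition}
\begin{proof}
Choose $\eta>0$ such that $e_G(U)+2\eta|U|\leq g(U)$ for all $U\subseteq V(G)$. For $y\in[0,\infty)^{V(G)}$, define
$$\Psi(y)=\sum_{v}(g(v)-\eta)y_v+\sum_{\{u,v\}}\mu_G(u,v)\ln\big(e^{-y_u}+e^{-y_v}\big).$$
The logarithm is at least $-\min\{y_u,y_v\}$. With $U_t=\set{v}{y_v>t}$, this gives
$$\Psi(y)\geq\int_0^\infty\big(g(U_t)-\eta|U_t|-e_G(U_t)\big)\,dt\geq\eta\sum_v y_v.$$
Hence $\Psi$ attains its minimum at some point $y$. Every coordinate of $y$ may be increased, so all partial derivatives of $\Psi$ at $y$ are non-negative. Put $w_v=e^{y_v}$. The partial derivative with respect to $y_v$ is $g(v)-\eta-\sum_{u\neq v}\mu_G(u,v)w_u/(w_u+w_v)$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Apply Proposition~\ref{prop:weights} with $g(v)=f(X_v)$, and put $w_x=w_v$ for $x\in X_v$. Since $f(X_v)>0$, no set $X_v$ is empty. Choose a transversal $T$ that minimizes
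$$\Phi(T)=\sum_{\{x,y\}\subseteq T}\mu_H(x,y)\frac{w_xw_y}{w_x+w_y}-\sum_{x\in T}w_xf(x).$$
For $v\in V(G)$ and $x\in X_v$, let
$$h(x)=\sum_{y\in T\sm X_v}\mu_H(x,y)\frac{w_y}{w_x+w_y}.$$
By \eqref{eq:cover} and the choice of the weights, $h(X_v)<f(X_v)$. So $h-f$ is negative somewhere on $X_v$. Moreover, for every $x\in X_v$,
$$\Phi\big((T\sm X_v)\cup\{x\}\big)=\Phi(T\sm X_v)+w_v\big(h(x)-f(x)\big).$$
Hence the vertex of $T\cap X_v$ minimizes $h-f$ on $X_v$, and so $h(x)<f(x)$ for all $x\in T$. Now let $W$ be a non-empty subset of $T$. An edge with ends $x,y\in W$ contributes $w_y/(w_x+w_y)$ to $h(x)$ and $w_x/(w_x+w_y)$ to $h(y)$, which is $1$ in total. Therefore $e_H(W)\leq h(W)<f(W)$.
\end{proof}

We now return to oriented graphs. For $\ell\in\nat$, let
$$\gamma_\ell=\ell+\tfrac13\lfloor \ell/2\rfloor,$$
so that $\gamma_1=1$ and $\gamma_2=\frac73$.

\begin{theorem}\label{thm:extension}
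Let $\ell\in\nat$, let $D$ be an oriented graph, let $S\subseteq V(D)$, and let $R=V(D)\sm S$. Suppose that
\begin{align}\label{eq:ext}
a(U)+a(U,S)<\gamma_\ell|U|\quad\mbox{ for every non-empty } U\subseteq R.
\end{align}
Then every acyclic coloring $\f$ of $D[S]$ with color set $[1,\ell]$ extends to an acyclic coloring of $D$ with the same color set.
\end{theorem}
\begin{proof}
We distinguish three cases.

\smallskip
{\bf Case 1:} $\ell=1$. Suppose that $D$ has a directed cycle $C$. Since $S$ is acyclic, $U=V(C)\cap R$ is non-empty. The arcs of $C$ that start in $U$ show that $a(U)+a(U,S)\geq|U|$, contrary to \eqref{eq:ext}.

\smallskip
{\bf Case 2:} $\ell=2$. Construct a digraph $D^*$ from $D[R]$ by adding two vertices $s_1,s_2$ joined by a digon. For $v\in R$ and $i\in\{1,2\}$, add the arc $vs_i$ if $v$ has an out-neighbor in $\f^{-1}(i)$, and the arc $s_iv$ if $v$ has an in-neighbor in $\f^{-1}(i)$.

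Suppose that $D^*$ contains a $3$-critical subdigraph $F$. Let $U=V(F)\cap R$ and $t=|F|-|U|\leq 2$. As $|F|\geq3$, the set $U$ is non-empty, and \eqref{eq:ext} gives
$$3\big(a(U)+a(U,S)\big)\leq 7|U|-1,$$
where the arcs are counted in $D$. If $t=0$, then $F$ is an oriented graph with $3|A(F)|\leq 7|F|-1$, contrary to Theorem~\ref{thm:known}(a). If $t\geq1$, then $|A(F)|\leq a(U)+a(U,S)+2(t-1)$. Also $\pi(F)\leq t$, since every digon of $D^*$ contains $s_1$ or $s_2$. Hence
$$7|F|-3|A(F)|-2\pi(F)\geq 7t+1-6(t-1)-2t=7-t>1,$$
again contrary to Theorem~\ref{thm:known}(a).

Thus $D^*$ has an acyclic coloring with color set $\{1,2\}$. Because of the digon, we may assume that $s_i$ has color $i$. Use this coloring on $R$ and $\f$ on $S$. A directed cycle of $D$ in color $i$ would have to meet both $R$ and $S$. A maximal subpath of it inside $R$ would then form, together with $s_i$, a monochromatic directed cycle of $D^*$. So the coloring of $D$ is acyclic.

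\smallskip
{\bf Case 3:} $\ell\geq3$. Partition $[1,\ell]$ into sets $C_1,\ldots,C_p$, all of size two except for at most one of size one. Put $c_i=\gamma_{|C_i|}$ and $S_i=\f^{-1}(C_i)$. Then $c_1+\cdots+c_p=\gamma_\ell$. Let $G$ be the underlying graph of $D[R]$. Let $H$ consist of $p$ disjoint copies of $G$, the $i$th having vertex set $R\times\{i\}$, and let $X_v=\{v\}\times[1,p]$. Define
$$f(v,i)=c_i-a(v,S_i).$$
Then $f(X_v)=\gamma_\ell-a(v,S)$, so \eqref{eq:ext} says that $(G,X,H,f)$ is density-feasible. By Theorem~\ref{thm:sparse}, there is a strictly $f$-sparse transversal $T$. The sets $R_i=\set{v\in R}{(v,i)\in T}$ partition $R$, and
$$a(U)<c_i|U|-a(U,S_i)\quad\mbox{ for every non-empty } U\subseteq R_i.$$
By Case 1 or Case 2, the restriction of $\f$ to $S_i$ extends to an acyclic coloring of $D[S_i\cup R_i]$ with color set $C_i$. These $p$ colorings use disjoint color sets, so their union is the required extension.
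\end{proof}

It remains to find a suitable set $S$ in a critical oriented graph. As in the potential method of Kostochka and Yancey \cite{KY14}, we take a set of minimum potential.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $|A(D)|<\gamma_{k-1}|D|$. For $S\subseteq V(D)$, let $\rho(S)=\gamma_{k-1}|S|-a(S)$. Among the sets minimizing $\rho$, let $S$ be a largest one. Since $\rho(\ems)=0<\rho(V(D))$, we have $S\neq V(D)$. As $D$ is $k$-critical, $D[S]$ has an acyclic coloring with color set $[1,k-1]$. Every non-empty $U\subseteq V(D)\sm S$ satisfies
$$0<\rho(S\cup U)-\rho(S)=\gamma_{k-1}|U|-a(U)-a(U,S).$$
Theorem~\ref{thm:extension} now yields $\dic(D)\leq k-1$, a contradiction.
\end{proof}

\section{Critical oriented graphs with many colors}\label{sec:many}

In 2000, Kostochka and Stiebitz \cite{KS00} showed that $k$-critical graphs with bounded clique number have at least $(k-o(k))n$ edges. They did so by applying a list coloring theorem to the vertices of degree $O(k)$. We use the same reduction. An additional difficulty is that a directed cycle may pass between the precolored and the uncolored vertices, and we control this with signs.

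Let $D$ be an oriented graph and let $\sigma:V(D)\to\{1,2\}$; we call $\sigma(v)$ the \DF{sign} of $v$. A \DF{$\sigma$-coloring} is an acyclic coloring in which the two ends of each monochromatic arc have the same sign. A coloring $\f$ \DF{respects} the lists $L(v)$ if $\f(v)\in L(v)$ for all colored vertices $v$. The next theorem serves only as a tool, and we make no attempt to keep $\De_0$ small.

\begin{theorem}\label{thm:list}
For every $\ep\in(0,1)$ there is a $\De_0$ such that the following holds for all integers $\De\geq\De_0$. Let $D$ be an oriented graph with $\De(D)\leq\De$, let $\sigma:V(D)\to\{1,2\}$, and let each vertex $v$ have a list $L(v)\subseteq[1,\De]$ with $|L(v)|\geq\ep\De$. Then $D$ has a $\sigma$-coloring that respects the lists.
\end{theorem}

The proof needs two propositions and the following four classical results.

\begin{description}
\item[(T1)] Every oriented graph of order at least $2^s$ has an acyclic set of $s$ vertices (see \cite{EM64}).
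\item[(T2)] There is a constant $c_0$ such that, for $d\geq3$, every triangle-free graph of maximum degree at most $d$ has a proper coloring from any lists of size at least $c_0d/\ln d$ (Johansson; see \cite{Mo19}).
\item[(T3)] If $Q$ is a function of $N$ independent random variables, and changing one of them changes $Q$ by at most $c$, then $\PP(Q>\EE Q+t)\leq\exp(-2t^2/(Nc^2))$ for all $t>0$ (see \cite{Mc89}).
\item[(T4)] Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $ep(d+1)\leq1$, then with positive probability none of them occurs (the Lov\'asz Local Lemma; see \cite{AS}).
\end{description}

Given $D$ and $\sigma$, a set $S\subseteq V(D)$ is \DF{$d$-good} if the arcs of $D[S]$ can be partitioned into two sets $A_0$ and $A_1$ such that
\begin{description}
\item[(G1)] the underlying graph of $A_0$ is triangle-free and has maximum degree at most $d$, and
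\item[(G2)] $A_1$ contains no directed cycle, and the ends of each arc in $A_1$ have the same sign.
\end{description}
Subsets of $d$-good sets are $d$-good. A coloring of $S$ in which no arc of $A_0$ is monochromatic is a $\sigma$-coloring of $D[S]$. By (T2), such a coloring exists for any lists of size at least $c_0d/\ln d$.

\begin{proposition}\label{prop:random}
For every $\nu\in\nat$ there are $K,M,\De_0\in\nat$ such that the following holds for all integers $\De\geq\De_0$. Let $D$ be an oriented graph with $\De(D)\leq\De$, and let $\sigma:V(D)\to\{1,2\}$. Then there are independent random variables $\xi_z$, $z\in V(D)$, and a random $10\nu$-good set $S$ such that every vertex $v$ satisfies the following:
\begin{itemize}
\item[{\rm (a)}] $\PP(v\in S)\geq \nu/(2\De)$.
\item[{\rm (b)}] $\EE(|Z\cap S|\,\one_{v\in S})\leq M/\De$ for every $Z\subseteq V(D)$ with $|Z|\leq\De$.
\item[{\rm (c)}] The event $v\in S$ is determined by the variables $\xi_z$ for which $z$ has distance at most $K$ from $v$.
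\end{itemize}
\end{proposition}
\begin{proof}
Put
$$r=20\nu^2,\qquad \beta_j=2(40r)^j\ \mbox{ for } j\in[0,r],\qquad m=20\nu\beta_r,$$
and note that $\beta_0+\cdots+\beta_j\leq2\beta_j$. Let $\nu_r=\nu$. For $j=r,r-1,\ldots,1$ in turn, define
$$s_j=\beta_j\nu_j,\qquad t_j=4m^r2^{s_j},\qquad\mbox{and, if $j\geq2$,}\quad \nu_{j-1}=t_j\nu_j.$$
All these integers depend only on $\nu$. Let $\De_0=t_1\nu_1$, let $\De\geq\De_0$, and put
$$\nu_0=\De,\qquad p_j=\nu_j/\nu_{j-1}\leq 1/t_j,\qquad P_j=p_1\cdots p_j=\nu_j/\De.$$

Fix a linear order of $V(D)$, to be used for breaking ties. The variable $\xi_z$ consists of $2r$ independent uniform random numbers from the unit interval, namely a $j$th \DF{rank} and a $j$th \DF{ticket} for each $j\in[1,r]$.

The ranks define $r$ independent partitions of $V(D)$, as in Broder's min-wise hashing \cite{Br97}. Every non-isolated vertex points to its neighbor of least $j$th rank. Vertices pointing to the same vertex form a \DF{$j$-cell}, and each isolated vertex is a $j$-cell by itself. A cell has at most $\De$ vertices. If two vertices $u,v$ have $c>0$ common neighbors, then
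\begin{align}\label{eq:hash}
\PP(u \mbox{ and } v \mbox{ lie in the same $j$-cell})=\frac{c}{|N(u)\cup N(v)|}\geq\frac{c}{2\De}.
\end{align}
For $u\neq v$ and $j\in[0,r]$, let $\tau_j(u,v)$ be the largest $i\in[1,j]$ such that $u$ and $v$ lie in the same $i$-cell; if there is no such $i$, let $\tau_j(u,v)=0$.

In $r$ rounds we construct sets $V(D)=S_0\supseteq S_1\supseteq\cdots\supseteq S_r$. After round $j$, each vertex $v\in S_j$ has a \DF{label} $(\sigma(v),\lambda_1(v),\ldots,\lambda_j(v))$ with all $\lambda_i(v)\in[1,m]$. Round $j$ treats each $j$-cell $B$ separately. We call $B$ \DF{overfull} if $|B\cap S_{j-1}|>\beta_j\nu_{j-1}/2$, and in that case we put $B\cap S_j=\ems$.

Suppose that $B$ is not overfull. Split $B\cap S_{j-1}$ according to the current labels into at most $2m^r$ classes. From each class remove acyclic sets of size $s_j$ as long as at least $2^{s_j}$ vertices remain, using (T1), and split the rest into singletons. We do this by a fixed rule that depends only on the labeled set $B\cap S_{j-1}$. The resulting acyclic sets, singletons included, are the \DF{groups} of $B$. Their number is at most
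$$\frac{\beta_j\nu_{j-1}}{2s_j}+2m^r2^{s_j}=\frac1{2p_j}+\frac{t_j}2\leq\frac1{p_j}.$$
Using the $j$th ticket of the first vertex of $B$, we can therefore select at most one group in such a way that each group is selected with probability exactly $p_j$. Let $B\cap S_j$ be the selected group, or $\ems$ if none is selected. List the selected group as $v_1,v_2,\ldots$, again by a fixed rule, so that all its arcs point forward, and put $\lambda_j(v_i)=\lceil im/s_j\rceil$. Each vertex of the group shares its value of $\lambda_j$ with at most $s_j/m$ other vertices of the group.

After round $r$, call an arc $uv$ of $D$ \DF{loose} if $\tau_r(u,v)=0$. Let $S$ arise from $S_r$ by deleting every vertex $v$ with at least one of the following properties:
\begin{itemize}
\item[(1)] There is a vertex $u\in S_r\sm\{v\}$ with $i=\tau_r(u,v)\geq1$ and $\lambda_i(u)=\lambda_i(v)$.
\item[(2)] More than $10\nu$ loose arcs of $D[S_r]$ are incident with $v$.
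\item[(3)] The vertex $v$ lies in a triangle, with any orientation, of loose arcs of $D[S_r]$.
\end{itemize}

\begin{claim}\label{cl:good}
The set $S$ is $10\nu$-good.
\end{claim}
\begin{cproof}
Let $A_0$ be the set of loose arcs of $D[S]$, and let $A_1$ be the set of its other arcs. Then (G1) holds because of (2) and (3). Let $uv\in A_1$ be directed from $u$ to $v$, and let $i=\tau_r(u,v)\geq1$. Both ends belong to the group selected in their common $i$-cell. So they had the same label before round $i$, and $\lambda_i(u)\leq\lambda_i(v)$. This inequality is strict because of (1). Hence $\sigma(u)=\sigma(v)$, and the final label of $u$ is lexicographically smaller than that of $v$. This implies (G2).
\end{cproof}

We write $\PP'$ and $\EE'$ for probability and expectation conditioned on all ranks, so that the cells are fixed. Given the ranks and the first $j-1$ rounds, different $j$-cells act independently. A vertex of $S_{j-1}$ then belongs to $S_j$ with probability $0$ if its $j$-cell is overfull, and with probability $p_j$ otherwise. In particular, $\PP'(v\in S_j)\leq P_j$. Fix a vertex $v$.

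\begin{claim}\label{cl:pairs}
Let $0\leq i\leq j\leq r$, and let $Y\subseteq S_i\sm\{v\}$ be a random set determined by the ranks and the first $i$ rounds. Suppose that always $|Y|\leq y$ and $\tau_j(u,v)=i$ for all $u\in Y$. Then
$$\EE'(|Y\cap S_j|\,\one_{v\in S_j})\leq y\,\frac{\nu_j}{\nu_i}\,P_j.$$
\end{claim}
\begin{cproof}
Condition on the first $i$ rounds, and suppose that $v\in S_i$ and $u\in Y$. In the rounds $i+1,\ldots,j$, the vertices $u$ and $v$ lie in different cells. So both belong to $S_j$ with probability at most $(p_{i+1}\cdots p_j)^2=(P_j/P_i)^2$. Hence the expectation is at most $P_i\,y\,(P_j/P_i)^2$, which is the stated bound.
\end{cproof}

\begin{claim}\label{cl:count}
Let $j\in[0,r]$, and let $Z$ be a set of at most $\De$ vertices, which may depend on the ranks. Then $\EE'(|Z\cap S_j|\,\one_{v\in S_j})\leq2\beta_j\nu_jP_j$.
\end{claim}
\begin{cproof}
The vertex $v$ itself contributes at most $P_j\leq\nu_jP_j$. For $i\in[0,j]$, apply Claim~\ref{cl:pairs} to the set of all $u\in(Z\cap S_i)\sm\{v\}$ with $\tau_j(u,v)=i$. For $i=0$ we may take $y=\De=\nu_0$. For $i\geq1$ we may take $y=s_i=\beta_i\nu_i$, since the $i$-cell of $v$ contains at most $s_i$ vertices of $S_i$. The total is at most $(2+\beta_1+\cdots+\beta_j)\nu_jP_j\leq2\beta_j\nu_jP_j$.
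\end{cproof}

\begin{claim}\label{cl:survive}
We have $\PP'(v\in S_r)\geq\frac9{10}P_r$.
\end{claim}
\begin{cproof}
Let $j\in[1,r]$, and let $B$ be the $j$-cell of $v$. By Claim~\ref{cl:count} and Markov's inequality,
$$\PP'(v\in S_{j-1}\mbox{ and $B$ is overfull})\leq\frac{2\beta_{j-1}\nu_{j-1}P_{j-1}}{\beta_j\nu_{j-1}/2}=\frac{P_{j-1}}{10r}.$$
Consequently, $\PP'(v\in S_j)/P_j\geq\PP'(v\in S_{j-1})/P_{j-1}-1/(10r)$. Since $\PP'(v\in S_0)=P_0=1$, the claim follows by summing over $j$.
\end{cproof}

To prove (a), we show for each of the properties (1), (2), (3) that $v$ lies in $S_r$ and has this property with probability at most $P_r/10$.

For (1), fix $i\geq1$. If $v\in S_i$, let $Y$ consist of all $u\in S_i\sm\{v\}$ with $\tau_r(u,v)=i$ and $\lambda_i(u)=\lambda_i(v)$; otherwise let $Y=\ems$. Claim~\ref{cl:pairs} applies with $j=r$ and $y=s_i/m$. Summing over $i$ gives the bound $\sum_{i=1}^r\beta_i\nu P_r/m\leq P_r/10$.

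For (2), let $Y$ be the set of vertices joined to $v$ by a loose arc. Claim~\ref{cl:pairs} with $i=0$, $j=r$, and $y=\De$ bounds the expectation by $\nu P_r$. Markov's inequality then gives the bound $P_r/10$.

For (3), note that the vertices of a triangle of loose arcs lie in three different cells in every round. Given the ranks, all three belong to $S_r$ with probability at most $P_r^3$. Suppose that $u\in N(v)$ has $c$ common neighbors with $v$. By \eqref{eq:hash}, the arc between $u$ and $v$ is loose with probability at most $e^{-rc/(2\De)}$. So the expected number of triangles of loose arcs containing $u$ and $v$ is at most $ce^{-rc/(2\De)}\leq2\De/r$. Summing over $u$ gives the bound
$$\De\cdot\frac{2\De}{r}\cdot P_r^3=\frac{2\nu^2}{r}P_r=\frac{P_r}{10}.$$

Together with Claim~\ref{cl:survive}, this yields $\PP(v\in S)\geq\frac6{10}P_r\geq\nu/(2\De)$, which is (a). Statement (b), with $M=2\beta_r\nu^2$, follows from Claim~\ref{cl:count} for $j=r$.

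Finally, each cell containing $v$ lies within distance $2$ of $v$ and is determined by the ranks within distance $3$. By induction on $j$, the variables within distance $2j+1$ of $v$ determine whether $v\in S_j$ and, if so, its label. Properties (1)--(3) involve only vertices within distance $2$ of $v$. Hence (c) holds with $K=2r+3$.
\end{proof}

Independent copies of this random set allow us to color nearly all of every neighborhood.

\begin{proposition}\label{prop:almost}
For all $\alpha,\delta\in(0,1)$ the following holds for all sufficiently large integers $\De$. Let $D$ be an oriented graph with $\De(D)\leq\De$, let $\sigma:V(D)\to\{1,2\}$, and let $W\subseteq V(D)$. Let each $v\in W$ have a list $L(v)\subseteq[1,\De]$ with $|L(v)|\geq\alpha\De$. Then there is a set $Y\subseteq W$ such that every vertex of $D$ has at most $\delta\De$ neighbors in $Y$, and $D[W\sm Y]$ has a $\sigma$-coloring that respects the lists.
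\end{proposition}
\begin{proof}
For $\nu\in\nat$, let $h=\lceil10c_0\nu/\ln(10\nu)\rceil$ and $b=\lceil4h/\alpha\rceil$. Since $\nu/b\to\infty$ as $\nu\to\infty$, we can fix $\nu$ with $\exp(-\alpha\nu/(6b))\leq\delta/2$. Let $K$ and $M$ be given by Proposition~\ref{prop:random}, and let $\De$ be large in terms of $\alpha$, $\delta$, and $\nu$.

Partition $[1,\De]$ into $N=\lceil\De/b\rceil\leq2\De/b$ sets $C_1,\ldots,C_N$ of size at most $b$. Call an index $i$ \DF{rich} for $v\in W$ if $|L(v)\cap C_i|\geq h$. The other indices account for at most $Nh\leq\alpha\De/2$ colors of $L(v)$. So at least $\alpha\De/(2b)$ indices are rich for $v$.

Let $S^1,\ldots,S^N$ be independent copies of the random set from Proposition~\ref{prop:random}. Let $Y$ consist of the vertices $v\in W$ that lie in no $S^i$ with $i$ rich for $v$. Assign each $v\in W\sm Y$ to one rich index $i$ with $v\in S^i$. The vertices assigned to $i$ form a $10\nu$-good set, so they have a $\sigma$-coloring that respects the lists $L(v)\cap C_i$. The union of these colorings is a $\sigma$-coloring of $D[W\sm Y]$.

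It remains to bound the degrees into $Y$. Let $x\in V(D)$ and $Z=N(x)\cap W$. Put $T^i=S^i\cap Z$ if this set has at most $\De^{1/4}$ vertices, and $T^i=\ems$ otherwise. By Proposition~\ref{prop:random}(a),(b) and Markov's inequality, each $v\in Z$ satisfies
$$\PP(v\in T^i)\geq\frac{\nu}{2\De}-\frac{M}{\De^{5/4}}\geq\frac{\nu}{3\De}.$$
Let $Q_x$ count the vertices $v\in Z$ that lie in no $T^i$ with $i$ rich for $v$. Then $|N(x)\cap Y|\leq Q_x$ and
$$\EE Q_x\leq\De\exp\Big(-\frac{\nu}{3\De}\cdot\frac{\alpha\De}{2b}\Big)\leq\frac{\delta\De}2.$$
The sets $T^1,\ldots,T^N$ are independent, $N\leq\De$, and changing one of them changes $Q_x$ by at most $\De^{1/4}$. By (T3),
$$\PP(Q_x>\delta\De)\leq\exp(-\delta^2\sqrt\De/2).$$
By Proposition~\ref{prop:random}(c), $Q_x$ depends only on variables attached to vertices within distance $K+1$ of $x$. So each of the events $Q_x>\delta\De$ is mutually independent of all but at most $\De^{2K+3}$ of the others. By (T4), there is an outcome in which none of them occurs.
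\end{proof}

To color the remaining vertices as well, we give every vertex a second chance in a different part of the color set.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $q=\lceil4/\ep\rceil$, $\alpha=\ep/(4q)$, and $\delta=\alpha/q$. For large $\De$, we can partition $[1,\De]$ into sets $C_1,\ldots,C_q$ of size at most $\ep\De/2$. Every list $L(v)$ has at least $2\alpha\De$ colors in each of two of these sets, for otherwise $|L(v)|<\ep\De/2+2q\alpha\De=\ep\De$. Denote the indices of two such sets by $i(v)<i'(v)$, and let $W_i=\set{v}{i(v)=i}$.

We color $D$ in stages $i=1,\ldots,q$. Stage $i$ uses only colors from $C_i$. It postpones a set $Y_i\subseteq W_i$ in which every vertex of $D$ has at most $\delta\De$ neighbors. Thus no vertex ever has more than $q\delta\De=\alpha\De$ postponed neighbors.

In stage $i$, we first take the vertices $v\in Y_1\cup\cdots\cup Y_{i-1}$ with $i'(v)=i$ one at a time. Each receives a color from $L(v)\cap C_i$ that appears on none of its neighbors. This is possible, since so far only postponed vertices have colors from $C_i$. Next, for each $v\in W_i$, we remove from $L(v)\cap C_i$ the colors of the neighbors of $v$. At least $\alpha\De$ colors remain. Proposition~\ref{prop:almost}, applied to $W_i$ with these lists, provides the set $Y_i$ and a $\sigma$-coloring of $D[W_i\sm Y_i]$.

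Every vertex $v$ is colored in stage $i(v)$ or in stage $i'(v)$. Every monochromatic arc lies inside one of the disjoint sets $W_i\sm Y_i$. Hence we obtain a $\sigma$-coloring of $D$.
\end{proof}

In the final step, the sign of a vertex records whether it has few colored in-neighbors or few colored out-neighbors. A similar division of the vertices was used by Picasarri-Arrieta \cite{PA24}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\eta\in(0,1)$, and let $D$ be a $k$-critical oriented graph with vertex set $V$ and order $n$. Put $\ell=k-1$. It suffices to show that $|A(D)|\geq2(1-\eta)^2\ell n$ whenever $k$ is large in terms of $\eta$. We may assume that $|A(D)|\leq2\ell n$. Let $\De=\lceil4/\eta\rceil\ell$, and let $U_0$ be the set of vertices of degree at most $\De$. The degrees sum to at most $4\ell n$, so $|U_0|\geq(1-\eta)n$.

We claim that every non-empty set $U\subseteq U_0$ contains a vertex $v$ with
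\begin{align}\label{eq:peel}
a(v,V\sm U)\geq2(1-\eta)\ell.
\end{align}
Suppose that $U$ has no such vertex. As $D$ is $k$-critical, $D[V\sm U]$ has an acyclic coloring $\f$ with color set $[1,\ell]$. Let $v\in U$. If $v$ has fewer than $(1-\eta)\ell$ in-neighbors in $V\sm U$, put $\sigma(v)=1$ and let $L(v)$ consist of the colors in $[1,\ell]$ that appear on none of them. Otherwise $v$ has fewer than $(1-\eta)\ell$ out-neighbors in $V\sm U$. Then put $\sigma(v)=2$ and let $L(v)$ consist of the colors in $[1,\ell]$ that appear on none of these. In both cases $|L(v)|\geq\eta\ell=\eta\De/\lceil4/\eta\rceil$. By Theorem~\ref{thm:list}, $D[U]$ has a $\sigma$-coloring that respects the lists. Combine it with $\f$.

Since $\dic(D)>\ell$, there is a monochromatic directed cycle, and it meets both $U$ and $V\sm U$. Consider a maximal subpath of this cycle inside $U$. Its first vertex has an in-neighbor of its own color in $V\sm U$, and hence has sign $2$. Its last vertex has an out-neighbor of its own color in $V\sm U$, and hence has sign $1$. But in a $\sigma$-coloring the sign is constant along every monochromatic path. This contradiction proves the claim.

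Starting with $U=U_0$, repeatedly remove from $U$ a vertex satisfying \eqref{eq:peel}. No arc is counted at two different steps, and therefore
$$|A(D)|\geq2(1-\eta)\ell\,|U_0|\geq2(1-\eta)^2\ell n.$$
This proves the theorem.
\end{proof}

\section{Concluding remarks}

For fixed $k\geq3$, the asymptotic value of $o_k(n)/n$ is not determined by our results. For large $n$ this ratio lies between about $\frac76(k-1)$ and $2k-3$, and our proof of Theorem~\ref{thm:B} gives a value of $k_0$ that grows like a tower of exponentials. Case~3 in the proof of Theorem~\ref{thm:extension} works for any partition of the color set. So if the extension theorem holds with constant $c$ for $\ell$ colors and with constant $c'$ for $\ell'$ colors, then it holds with constant $c+c'$ for $\ell+\ell'$ colors. Any improvement for a small number of colors therefore carries over to all large $k$.

Theorem~\ref{thm:sparse} also applies directly to the generalized DP-colorings of \cite{KSS}. Let $c,k\in\nat$, let $G$ have maximum average degree less than $2kc/(c+1)$, and let $(X,H)$ be a cover of $G$ with $|X_v|\geq k$ for all $v$. With $f\equiv c/(c+1)$, the configuration is density-feasible. A connected graph on $c+1$ vertices has at least $c$ edges, so a strictly $f$-sparse transversal induces only components of order at most $c$. Consequently, graphs of maximum average degree at most $m$ have DP-colorings, and in particular list colorings, with $\lfloor m/2\rfloor+1$ colors and monochromatic components of order bounded in terms of $m$. For ordinary colorings this number of colors was obtained in \cite{GKKLP}. For list and DP-colorings, Hendrey and Wood \cite{HW19} had proved the bound $\lfloor2m/3\rfloor+1$.

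\end{document}
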